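\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\nca}{\mathrm{nca}}
\newcommand{\join}[1]{\langle #1\rangle}

\title{Nearest Common Ancestors:\\ Universal Trees without Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit universal trees for the nearest common ancestor (NCA) function. Kuhn, Panagiotou and Su and, independently, Gawrychowski and {\L}opusza\'nski constructed such trees of size less than $n^{2.318}$ for all rooted $n$-vertex trees and of size less than $n^{1.894}$ for the binary ones.

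We prove both bounds by one short induction. The proof needs no separators, marked leaves or heavy paths. It examines the tree to be embedded only at its root, and it builds the universal tree with a single operation, the addition of a new root.
\end{abstract}

\section{Introduction}

Among the common ancestors of two vertices in a rooted tree, the deepest one is called their nearest common ancestor (NCA). Computing it is a basic step in many algorithms on trees; see~\cite{AGKR} for a survey.

\paragraph{NCA-Universal Trees.}
A rooted tree is \emph{NCA-universal} for a family of rooted trees if each member of the family has an injective map into it that preserves nearest common ancestors. The smallest known examples for $n$-vertex trees were found by Kuhn, Panagiotou and Su~\cite{KPS} and by Gawrychowski and {\L}opusza\'nski~\cite{GL}; see also their joint paper~\cite{GKLPS}. These have fewer than $n^{2.318}$ vertices, or fewer than $n^{1.894}$ if only binary trees must be embedded.

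\paragraph{NCA-Labeling Schemes.}
An \emph{NCA-labeling scheme} gives distinct labels to the vertices of a tree so that the labels of any two vertices determine the label of their NCA, without access to the tree. The vertices of a universal tree can serve as labels. In this way, the results above shortened the labels of Alstrup, Halvorsen and Larsen~\cite{AHL} from about $2.772\log n$ to about $2.318\log n$ bits, where $\log=\log_2$.

\paragraph{Contribution.}
We give a simpler proof of the two size bounds. The earlier proofs walk down the tree to be embedded, cut it at a suitable vertex, and then solve a second embedding problem for the part above the cut. We never make such a cut. Instead we classify trees by two numbers: their size and the size of the largest branch at their root. Call a tree $(a,b)$-universal if it accommodates all trees for which the first number is at most $b$ and the second is less than $a$. Every tree is $(0,b)$-universal, the goal is to become $(b,b)$-universal, and we close the gap between $a$ and $b$ by bisection. Each step is justified by the trivial rule ``root to root, branches into branches''.

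The argument treats binary and general trees together, accounts for all rounding, and uses no outside results. What is new is the notion of $(a,b)$-universality and the proof it permits. The trees we obtain have essentially the same shape as those of~\cite{KPS,GL}. The use of one unbalanced split and the inequalities that determine the exponents also come from these papers.

\paragraph{Related Work.}
The proof in~\cite{KPS} rests on two separator lemmas and on a second family of universal trees, for trees with a marked leaf. The embeddings of the pieces are glued at the marked leaves. The proof in~\cite{GL} uses a truncated heavy path decomposition. To place the subtrees hanging off a path, it applies a lemma of Hrube\v{s}, Wigderson and Yehudayoff~\cite{HWY} on dominating subsequences, which~\cite{GL} traces back to Young, Chu and Wong~\cite{YCW}. Our bisection produces the same halving pattern as that lemma.

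Building a universal tree by putting a root above smaller ones goes back to Gol'dberg and Livshits~\cite{GoL}, who studied containment as a subtree. On its own, that recursion gives superpolynomial size. Our basic step is a refinement of it. As for lower bounds, NCA-universal trees need $\Omega(n^{2.174})$ vertices in general and $\Omega(n^{1.728})$ vertices in the binary case~\cite{GL}.

\paragraph{Outline.}
Sections~\ref{sec:def} and~\ref{sec:results} fix the notation and state the results. Section~\ref{sec:basic} describes the basic step, and Section~\ref{sec:general} iterates it to prove the main theorem. Section~\ref{sec:concl} closes with an open question.

\subsection{Definitions}
\label{sec:def}

Trees are finite, rooted and unordered, and we allow the empty tree. The size $|T|$ of a tree $T$ is its number of vertices. The \emph{branches} of $T$ are the subtrees rooted at the children of its root. For $2\le d\le\infty$, a tree is \emph{$d$-ary} if no vertex has more than $d$ children. Thus $d=2$ gives the binary trees and $d=\infty$ gives all trees. Each vertex counts as one of its own ancestors.

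\begin{definition}
A tree $T$ \textbf{embeds} in a tree $X$, written $T\preceq X$, if there is an injective map $\varphi\colon V(T)\to V(X)$ with $\varphi(\nca_T(u,v))=\nca_X(\varphi(u),\varphi(v))$ for all $u,v\in V(T)$. A tree is \textbf{NCA-universal} for a family if all members of the family embed in it.
\end{definition}

The relation $\preceq$ is transitive. We write $\join{X_1,X_2,\dots}$ for the tree whose root is a new vertex and whose branches are disjoint copies of the nonempty $X_j$. There will always be only finitely many of these. Clearly $X_1\preceq\join{X_1,X_2,\dots}$.

\begin{observation}
\label{obs:join}
If $T_j\preceq X_j$ for all $j$, then $\join{T_1,T_2,\dots}\preceq\join{X_1,X_2,\dots}$.
\end{observation}
\begin{proof}
Map root to root and use the given embeddings on the branches. If two vertices do not lie in a common branch, then neither do their images, and on both sides the NCA is the root.
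\end{proof}

\subsection{Main Results}
\label{sec:results}

We prove the main theorem of~\cite{KPS}. The case $n=1$, where one vertex is necessary and sufficient, is left out so that the inequalities are strict.

\begin{theorem}
\label{thm:main}
For every $n\ge2$, one can explicitly construct
\begin{itemize}
\item a tree of size less than $n^{2.318}$ that is NCA-universal for the rooted trees with at most $n$ vertices, and
\item a tree of size less than $n^{1.894}$ that is NCA-universal for the rooted binary trees with at most $n$ vertices.
\end{itemize}
\end{theorem}

The consequence for labeling schemes follows as in~\cite{KPS,GL}. We refer to those papers for fast decoding.

\begin{corollary}
Rooted $n$-vertex trees have an NCA-labeling scheme with labels of at most $\lceil 2.318\log n\rceil$ bits. For binary trees, $\lceil 1.894\log n\rceil$ bits suffice.
\end{corollary}
\begin{proof}
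Number the vertices of the universal tree, and label each vertex of the given tree by the number of its image. The decoder takes the NCA in the universal tree.
\end{proof}

\section{Basic Construction Step}
\label{sec:basic}

Fix $d$. For an integer $n\ge0$, call a tree \emph{$n$-universal} if it is NCA-universal for the $d$-ary trees of size at most $n$. We approach this property through a weaker one.

\begin{definition}
Let $0\le a\le b$ be integers. A tree $X$ is \textbf{$(a,b)$-universal} if $T\preceq X$ for every nonempty $d$-ary tree $T$ of size at most $b$ whose largest branch has size less than $a$. Here the largest branch of a one-vertex tree has size $0$.
\end{definition}

Every tree is $(0,b)$-universal, and being $(b,b)$-universal is the same as being $b$-universal. We call $b-a$ the \emph{gap}. The next lemma raises $a$ by adding a new root. The point is that the new root only has to serve trees with a branch of size at least $a$. When the gap is small, all other branches of such a tree are small, so the step is cheap.

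\begin{lemma}
\label{lem:step}
Let $0\le a\le m<b$, and let $X$ be both $(a,b)$-universal and $m$-universal. For each integer $j$ with $2\le j\le d$, put
\[
k_j=\left\lfloor\min\left\{\frac{b-1}{j},\ \frac{b-a-1}{j-1}\right\}\right\rfloor
\]
and let $Y_j$ be a $k_j$-universal tree, empty if $k_j=0$. Then $\join{X,Y_2,Y_3,\dots}$ is $(m+1,b)$-universal.
\end{lemma}
\begin{proof}
Let $T=\join{T_1,T_2,\dots}$ be $d$-ary with $|T|\le b$ and $m\ge|T_1|\ge|T_2|\ge\cdots$, where missing branches count as empty. If $|T_1|<a$, then $T$ already embeds in $X$. Otherwise, for $2\le j\le d$,
\[
b-1\ \ge\ |T_1|+(j-1)|T_j|\ \ge\ \max\bigl\{\,j|T_j|,\ a+(j-1)|T_j|\,\bigr\}.
\]
Hence $|T_j|\le k_j$ and $T_j\preceq Y_j$. Since also $T_1\preceq X$, Observation~\ref{obs:join} applies.
\end{proof}

\section{General Universal Tree Construction}
\label{sec:general}

To close a gap, we close its lower half, apply Lemma~\ref{lem:step}, and close its upper half. To build an $n$-universal tree from nothing, we do the same with the gap from $0$ to $n$, but split it off center.

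\begin{lemma}
\label{lem:size}
Put $A=\sum_{j=1}^{d-1}j^{-\beta}$ and $B=\sum_{j=2}^{d}j^{-\beta}$, where $\beta\ge 7/4$. Suppose that $c>0$ and $0<\lambda<1$ satisfy
\begin{equation}
\label{eq:cond}
A+2^{1-\beta}c\le c
\qquad\text{and}\qquad
(1-\lambda)^\beta+B+c\lambda^\beta<1.
\end{equation}
Then the following statements hold for every integer $n\ge0$.
\begin{enumerate}[(i)]
\item If $b-a=n$, then every $(a,b)$-universal tree $X$ embeds in a $b$-universal tree of size at most $|X|+cn^\beta$.
\item There is an $n$-universal tree $S_n$ with $|S_n|\le n^\beta$, and the inequality is strict if $n\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $n$. For $n=0$, keep $X$ unchanged and let $S_0$ be empty. Let $n\ge1$. We will apply Lemma~\ref{lem:step} only with $b-a=n$. Then $k_j<n$, so we can take $Y_j=S_{k_j}$, and the lemma adds at most $1+\sum_j k_j^\beta$ vertices.

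(i) Let $m=a+\lfloor n/2\rfloor$. Both $m-a$ and $b-(m+1)$ lie between $0$ and $n/2$. As $X$ is $(a,m)$-universal, induction lets us enlarge it to an $m$-universal tree, which is still $(a,b)$-universal. Lemma~\ref{lem:step} makes this tree $(m+1,b)$-universal. Since $k_j\le(n-1)/(j-1)$ and $A\ge1$, that step adds at most $1+A(n-1)^\beta\le An^\beta$ vertices. A second use of induction makes the tree $b$-universal. The total number of added vertices is at most
\[
c(n/2)^\beta+An^\beta+c(n/2)^\beta\le cn^\beta.
\]

(ii) For $n\le2$, take the path with $n$ vertices, rooted at an end. For $n\ge3$, let $m=n-1-\lfloor\lambda n\rfloor$, so that $0\le m<(1-\lambda)n$. The tree $S_m$ is $m$-universal and trivially $(0,n)$-universal, so Lemma~\ref{lem:step} makes it $(m+1,n)$-universal. Since $k_j\le(n-1)/j$, that step adds at most $1+B(n-1)^\beta\le Bn^\beta$ vertices. Here we used $B(n^\beta-(n-1)^\beta)\ge2^{-\beta}(3^\beta-2^\beta)\ge1$, which holds for $n\ge3$ and $\beta\ge7/4$. The remaining gap is $\lfloor\lambda n\rfloor<n$. Closing it by (i) gives an $n$-universal tree $S_n$ with
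\[
|S_n|\le((1-\lambda)n)^\beta+Bn^\beta+c(\lambda n)^\beta<n^\beta.\qedhere
\]
\end{proof}

\begin{proof}[{\rm\bf Proof of Theorem~\ref{thm:main}}]
The proof of Lemma~\ref{lem:size} defines $S_n$ by an explicit recursion, so it remains to satisfy~\eqref{eq:cond}. We choose $\beta$, $\lambda$ and $c$ as in the following table, whose last five columns are upper bounds.
\[
\begin{array}{c|ccc|ccccc}
d&\beta&\lambda&c&2^{-\beta}&\lambda^\beta&(1-\lambda)^\beta&A&B\\\hline
2&1.894&0.3&2.17&0.2691&0.10226&0.5089&1&0.2691\\
\infty&2.318&0.34&2.377&0.20055&0.08203&0.3817&1.4232&0.4232
\end{array}
\]
For $d=\infty$, the last two entries follow from $A=B+1$ and the convexity of $x^{-\beta}$:
\begin{align*}
B&\le\sum_{j=2}^{6}j^{-\beta}+\int_{6.5}^{\infty}x^{-\beta}\,dx\\
&<0.20055+0.07835+0.04022+0.02398+0.01572+0.06437<0.4232.
\end{align*}
By the table, $A+2^{1-\beta}c$ is less than $2.168$ for $d=2$ and less than $2.3767$ for $d=\infty$. In both cases $(1-\lambda)^\beta+B+c\lambda^\beta<0.99991$. Thus~\eqref{eq:cond} holds, and Lemma~\ref{lem:size}(ii) gives the two trees.
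\end{proof}

\section{Conclusion}
\label{sec:concl}

The best known NCA-universal trees can be built and verified one root at a time, by keeping track of the size of the largest branch. The same proof covers every degree bound $d$, which enters the size estimate only through the sums $A$ and $B$. The optimal exponents are still not determined by these bounds: they lie between $1.728$ and $1.894$ for binary trees, and between $2.174$ and $2.318$ in general. It would be interesting to know whether recording more than the size of the largest branch leads to smaller universal trees.

\end{document}
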